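\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\R_+}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\textbf{All scaling limits of critical marked Hawkes processes and related branching particle systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
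\maketitle

\begin{abstract}
We consider a critical marked Hawkes process with arbitrary marks and an arbitrary kernel and, more generally, a critical branching particle system on the half-line with Poisson immigration. We give a necessary and sufficient condition for the time-accelerated and normalized counting process to converge, and we list all possible limits. The limit is a stable subordinator exactly when the number of offspring is in the domain of attraction of a $(1+\beta)$-stable law, $0<\beta\le1$, and the displacements are negligible in an explicit sense. This is the sharp form of a theorem of Talarczyk (arXiv:2605.02420). Every other limit is continuous. For kernels of multiplicative form we show that the borderline limit, for which a representation was left open in that paper, is the pathwise unique solution of a fractional time change equation driven by a spectrally positive stable process. We also determine the exact regularity of its paths.
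\end{abstract}

\section{Introduction}\label{sec:intro}

Hawkes processes \cite{Hawkes} are point processes in which every event raises the rate of later events. In a marked Hawkes process the events $\tau_1<\tau_2<\ldots$ carry i.i.d.\ marks $\eta_1,\eta_2,\ldots$, and the counting process $N$ has intensity
\begin{equation*}
\mu+\sum_{\tau_i<t}\phi(t-\tau_i,\eta_i),
\end{equation*}
where $\mu>0$ and $\phi\ge 0$ is the kernel. This paper is about the \textbf{critical} case, $E\int_0^\infty\phi(t,\eta_1)dt=1$. We ask when the processes
\begin{equation}\label{e:YT}
Y_T(t)=\frac{N(Tt)}{F_T},\qquad t\ge0,
\end{equation}
converge as $T\to\infty$ for some norming $F_T>0$, and what the limit can be.

For processes without marks the question was studied by Horst and Xu \cite{HorstXu}. Talarczyk \cite{T1,T2} considered kernels of multiplicative form $\phi(t,x)=x\varphi(t)$, where $\varphi$ is a probability density, and marks with $P(\eta_1>x)\sim c_\nu x^{-1-\beta}$, $0<\beta<1$. She found three types of behavior. If $\int_t^\infty\varphi\sim c_\varphi t^{-\alpha}$ with $\alpha<\beta$, the limit is deterministic \cite{T1}. If
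\begin{equation}\label{e:moment}
\int_0^\infty t^{\beta+\delta}\varphi(t)dt<\infty\qquad\text{for some }\delta>0,
\end{equation}
the limit is a $\frac1{1+\beta}$-stable subordinator \cite[Theorem 2.6]{T2}. In the borderline case $\alpha=\beta$ there is a limit $Y_\infty$ known only through its Laplace transform \cite[Theorem 2.8]{T2}. Finding a representation of $Y_\infty$ is left open in \cite[Remark 2.10]{T2}.

We solve the convergence problem with no assumption other than criticality. Our results are the following.
\begin{itemize}
\item Theorem \ref{thm:subordinator} gives a necessary and sufficient condition for convergence to a stable subordinator, for an arbitrary kernel. For the marks above it replaces \eqref{e:moment} by $t^\beta\int_t^\infty\varphi\to0$.
\item Theorem \ref{thm:independent} gives an explicit necessary and sufficient condition for convergence when the kernel is multiplicative, and identifies each limit. In particular, $Y_\infty$ is the unique continuous nondecreasing solution of
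\begin{equation*}
Y_\infty(t)=C\int_0^t(t-s)^{\beta-1}\big(\mu s+L(Y_\infty(s))\big)ds,
\end{equation*}
where $L$ is a spectrally positive $(1+\beta)$-stable process. Its regularity is described in Proposition \ref{prop:paths}.
\item Theorems \ref{thm:criterion} and \ref{thm:list} give the convergence criterion and the complete list of limits for arbitrary kernels.
\end{itemize}

Most related work concerns nearly critical processes with finite variance, starting with Jaisson and Rosenbaum \cite{JR1,JR2}. Xu \cite{Xu} described the limits of nearly critical arrays without marks by Volterra equations. Wang, Xu and Zhu \cite{WXZ} obtained inverse Gaussian subordinators as limits, with an exact condition for the collapse of families in their setting. Connections with quadratic superprocesses are developed in \cite{Z,GWZ}. Abi Jaber, Attal and S{\o}jmark \cite{AAS} study weak solutions of Volterra time change equations driven by Brownian motion. In the infinite variance case, limit theorems for critical general branching processes under regular variation assumptions go back to Sagitov \cite{Sagitov}. A particular non-multiplicative model, related to local times of stable processes, is treated in \cite{LS,XuLT}.

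Like \cite{T1,T2}, we use the branching representation of Hawkes and Oakes \cite{HO} and the equation for the Laplace transform of a single family. We do not invert this equation with the resolvent. Instead we use its convexity, which leads to a variational formula for the limit and also lets us recover the equation from the limit. The resulting criterion is an analogue of Grimvall's theorem \cite{Grimvall}, which reduces convergence of Galton--Watson processes to convergence of random walks. The time change equation is a fractional version of the Lamperti-type representation of Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU}, and our uniqueness proof follows their idea of comparing a solution with a delayed one.

Section \ref{sec:result} contains the model and the statements. Section \ref{sec:proofs} contains the proofs.

\section{Results}\label{sec:result}

\textbf{Notation and basic assumptions.}

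We write $\Rp=[0,\infty)$. The letters $C,c$ stand for positive constants that do not depend on $T$. For a function $v$ we put $v^t=v(t+\cdot)$. Integrals are written $\la M,v\ra=\int v\,dM$, and a nondecreasing process is identified with its Stieltjes measure.

The particle system has two parameters: a number $\mu>0$ and a finite point process $\Xi$ on $(0,\infty)$. Immigrants form a Poisson process of rate $\mu$ on $\Rp$. A particle at $t$ has children at the points $t+x$, where $x$ runs over the atoms of an independent copy of $\Xi$. We let $N(t)$ be the number of particles of all generations in $[0,t]$. Throughout, the number of children $\rho=\Xi((0,\infty))$ satisfies
\begin{equation}\label{e:critical}
E\rho=1,\qquad P(\rho=1)<1.
\end{equation}
Thus every family is finite a.s. We denote by $G$ the generating function of $\rho$, and by $\xi$ a random variable whose law is the mean measure $E\Xi(\cdot)$.

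A marked Hawkes process is the case where, given the mark $\eta$, the process $\Xi$ is Poisson with intensity $\phi(t,\eta)dt$. Then $\xi$ has density $E\phi(\cdot,\eta)$. Multiplicative kernels, and all the systems of \cite{T2}, satisfy the following condition. We assume it only where we say so.

\begin{assumption}\label{ass:iid}
Given $\rho$, the atoms of $\Xi$ are $\rho$ independent copies of $\xi$.
\end{assumption}

Put $H(u)=G(1-u)-1+u$ for $u\in[0,1]$. For $T\ge1$ define
\begin{equation}\label{e:ab}
a(T)=TH(1/T),\qquad b(T)=E\big(1-e^{-\xi/T}\big),\qquad \kappa(T)=a(T)+b(T).
\end{equation}
The function $a$ measures the strength of branching at scale $T$, and $b$ that of the displacements. A norming is called \emph{standard} if $F_T\kappa(T)/T$ stays bounded away from $0$ and $\infty$ as $T\to\infty$. A process is \emph{nontrivial} if it is finite and not a.s.\ identically zero. ``Convergence in $M_1$'' means convergence in law in $D([0,\infty))$ with the $M_1$ topology.

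\medskip
\textbf{Convergence to a subordinator.}

\begin{thm}\label{thm:subordinator}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] For some norming, the finite dimensional distributions of $Y_T$ converge to those of a L\'evy process that is not deterministic.
\item[(ii)] $H$ is regularly varying at $0$ with index $1+\beta$ for some $\beta\in(0,1]$, and $b(T)/a(T)\to0$.
\end{itemize}
If they hold and $F_T=1/H(1/T)$, then $Y_T$ converges, in the sense of finite dimensional distributions and in $M_1$, to the subordinator $Y$ with
\begin{equation}\label{e:stable}
Ee^{-\theta Y(t)}=\exp\{-\mu t\,\theta^{1/(1+\beta)}\},\qquad \theta,t\ge0.
\end{equation}
\end{thm}

\begin{rem}
a) Let $\beta<1$. By \cite[Theorem 8.1.6]{BGT}, the condition on $H$ means that $P(\rho>t)$ is regularly varying with index $-1-\beta$, and then $a(T)\sim\beta^{-1}\Gamma(1-\beta)TP(\rho>T)$. Also
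\[
(1-e^{-1})P(\xi>T)\le b(T)\le T^{-1}\int_0^TP(\xi>t)dt .
\]
By Karamata's theorem, the second condition in (ii) is therefore equivalent to
\begin{equation*}
P(\xi>t)=o\big(tP(\rho>t)\big),\qquad t\to\infty.
\end{equation*}
In the setting of \cite[Theorem 2.6]{T2}, where $H(u)\sim Ku^{1+\beta}$, this reads $t^\beta P(\xi>t)\to0$. It holds if $E\xi^\beta<\infty$, and also, for example, if $P(\xi>t)\sim t^{-\beta}/\log t$.

b) The case $\beta=1$ occurs. If $\rho$ has infinite variance and is attracted to the normal law, and $E\xi<\infty$, the limit is $\frac12$-stable. If $\rho$ has finite variance, (ii) never holds.
\end{rem}

\textbf{Independent displacements.}

For $\beta\in(0,1]$ let $I^\beta g(t)=\Gamma(\beta)^{-1}\int_0^t(t-s)^{\beta-1}g(s)ds$. For $p\ge0$ let $L$ be the L\'evy process without negative jumps such that
\begin{equation}\label{e:L}
Ee^{-xL(y)}=e^{p\,y\,x^{1+\beta}},\qquad x,y\ge0.
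\end{equation}

\begin{thm}\label{thm:independent}
Suppose that Assumption \ref{ass:iid} holds. There is a norming for which the finite dimensional distributions of $Y_T$ converge to those of a nontrivial process if and only if
\begin{itemize}
\item $\kappa$ is regularly varying, with index $-\beta$ say (necessarily $0\le\beta\le1$), and
\item either $\beta=0$, or the limit $p=\lim_{T\to\infty}a(T)/\kappa(T)$ exists.
\end{itemize}
Every such norming is asymptotic to a multiple of $T/\kappa(T)$. For $F_T=T/\kappa(T)$ the limit $Y$ is as follows.

a) If $\beta=0$, then $Y(t)=\mu t$.

b) If $\beta>0$ and $p=1$, then $Y$ is the subordinator \eqref{e:stable}.

c) If $\beta>0$ and $q:=1-p>0$, then for almost every path of $L$ the equation
\begin{equation}\label{e:timechange}
qY(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}\big(\mu s+L(Y(s))\big)ds,\qquad t\ge0,
\end{equation}
has exactly one continuous nondecreasing solution, and $Y$ has the law of this solution. For $p=0$ it equals $\mu t^{1+\beta}/\Gamma(2+\beta)$.

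In cases a) and c) the convergence holds in law for the locally uniform topology.
\end{thm}

\begin{prop}\label{prop:paths}
Let $Y$ solve \eqref{e:timechange} with $0<\beta<1$ and $0<p<1$. Almost surely the following statements hold.

a) $Y$ is locally H\"older continuous with exponent $\beta$. On no interval is it H\"older continuous with a larger exponent.

b) $Y$ is absolutely continuous, and $Y'\in L^r_{\rm loc}$ for every $r<1/(1-\beta)$. On no interval is $Y'$ in $L^{1/(1-\beta)}$.
\end{prop}

\begin{rem}
The process $Y_\infty$ of \cite[Theorem 2.8]{T2} arises when $H(u)\sim Ku^{1+\beta}$, $P(\xi>t)\sim c_\varphi t^{-\beta}$ and $F_T=T^{1+\beta}$. After rescaling, it is the solution of \eqref{e:timechange} with $p=K$ and $q=c_\varphi\Gamma(1-\beta)$. Hence it is continuous, and the $M_1$ convergence in that theorem is in fact locally uniform.

The integral of a continuous state branching process with immigration rate $\mu$ and branching mechanism $px^{1+\beta}$ solves $Y'(t)=\mu t+L(Y(t))$, see \cite{CPU}. Equation \eqref{e:timechange} replaces the derivative by $q$ times the fractional derivative of order $\beta$. This is the connection anticipated in \cite[Remark 2.10]{T2}.
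\end{rem}

\textbf{Arbitrary kernels.}

For a bounded Borel function $v:\Rp\to\Rp$ put
\begin{equation}\label{e:ET}
X_T(v)=\frac1T\Big(\int v(x/T)\,\Xi(dx)-v(0)\Big),\qquad \cE_T(v)=F_T\log Ee^{-X_T(v)}.
\end{equation}
Note that $\cE_T$ involves only the children of one particle. Let $\cV$ be the set of nonincreasing $C^1$ functions $v:\Rp\to\Rp$ with compact support.

\begin{thm}\label{thm:criterion}
a) If the norming is standard, every sequence $T_n\to\infty$ has a subsequence along which $Y_T$ converges, in the sense of finite dimensional distributions and in $M_1$, to a finite strictly increasing process.

b) Let the norming be arbitrary. The finite dimensional distributions of $Y_T$ converge to those of a nontrivial process $Y$ if and only if a finite limit $\cE(v)=\lim_{T\to\infty}\cE_T(v)$ exists for all $v\in\cV$, and $\cE\not\equiv0$. In this case the norming is standard and $Y_T$ converges in $M_1$. For $f=\sum_{k=1}^m\theta_k\ind_{[0,t_k]}$ with $\theta_k,t_k\ge0$ we have $Ee^{-\la Y,f\ra}=e^{-\mu J(f)}$, where
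\begin{equation}\label{e:J}
J(f)=\sup\Big\{\int_0^\infty v(t)dt:\ v\in\cV,\ \ \cE(v^t)\le f(t)\text{ for all }t\ge0\Big\}.
\end{equation}
For given $\mu$, the law of $Y$ determines $\cE$.

c) In the situation of b), $F_T$ is regularly varying with index $1+\beta$ for some $\beta\in[0,1]$, the process $Y$ is self-similar with index $1+\beta$, and
\begin{equation}\label{e:homog}
\cE\big(\lambda v(\lambda\,\cdot)\big)=\lambda^{1+\beta}\cE(v),\qquad \lambda>0,\ v\in\cV.
\end{equation}
\end{thm}

To list the limits, let $k^{(\beta)}(ds)=s^{-\beta}ds/\Gamma(1-\beta)$ for $0\le\beta<1$ and $k^{(1)}=\delta_0$. This measure has Laplace transform $\lambda^{\beta-1}$. Put $\cD_\beta(v)=-\int v'dk^{(\beta)}$.

\begin{thm}\label{thm:list}
In the situation of Theorem \ref{thm:criterion} b), c) we have
\begin{align}
\cE(v)&=qv(0)&&\text{if }\beta=0,\notag\\
\cE(v)&=q\cD_\beta(v)+\int\sigma(dm)\int_0^\infty\Big(e^{-r\int v(rx)m(dx)}-1+rv(0)\Big)\frac{dr}{r^{2+\beta}}&&\text{if }0<\beta<1,\label{e:list}\\
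\cE(v)&=pv(0)^2-qv'(0)&&\text{if }\beta=1.\notag
\end{align}
Here $p,q\ge0$, and $\sigma$ is a finite measure on the set of probability measures on $\Rp$ with $\int\sigma(dm)\int x^\beta m(dx)<\infty$. Conversely, every nonzero functional of one of these forms is the limit of $\cE_T$ for some critical marked Hawkes process and some norming.

Unless $Y$ is a stable subordinator, it is continuous, and $Y_T$ converges in law for the locally uniform topology.
\end{thm}

\begin{rem}
In \eqref{e:list}, $r$ is the size of a large group of siblings and $m$ is its shape. Independent displacements give $m=\delta_0$. Individuals who give birth at a constant rate during a heavy tailed lifetime, as in \cite{LS,XuLT}, give the uniform law on $[0,1]$. We prove a pathwise equation only under Assumption \ref{ass:iid}. The other limits are described by \eqref{e:J}. Fluctuations around deterministic limits, the subject of \cite{T1}, are not considered here.
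\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Properties of the functional $\cE_T$}

Let $\omega(x)=\min(x,x^2)$, $h(x)=e^{-x}-1+x$ and $\norm v_*=\norm v_\infty+\norm{v'}_\infty$.

The function $H(u)/u$ is nondecreasing by convexity, while $H(u)/u^2=\int_0^1(1-x)G''(1-ux)dx$ is nonincreasing. So $a(T)$ decreases to $0$ and $Ta(T)$ is nondecreasing. The same is true of $b$, and $b(T)$ is comparable with $E\min(1,\xi/T)$. In particular, $F_T/T\to\infty$ for a standard norming.

For an integer $n\ge2$ the convex function $(1-u)^n-1+nu$ is at least $\binom n2u^2(1-u)^{n-2}\ge c(nu)^2$ on $[0,1/n]$. Hence it is at least $c\,\omega(nu)$ on $[0,1]$. Since $P(\rho\ge2)>0$ by \eqref{e:critical}, we obtain
\begin{equation}\label{e:omega}
E\,\omega\big((\rho+1)/T\big)\le CH(1/T),\qquad T\ge1.
\end{equation}

Define
\begin{equation*}
\cA_T(v)=-F_TEX_T(v)=\frac{F_T}TE\big(v(0)-v(\xi/T)\big),\qquad \Psi_T(x)=F_T\log Ee^{-x(\rho-1)/T}.
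\end{equation*}
Thus $\Psi_T(x)$ is the value of $\cE_T$ at the constant function $x$. With $k_T(ds)=\frac{F_T}TP(\xi>Ts)ds$ we have, for $v\in\cV$ and $\lambda>0$,
\begin{equation}\label{e:kT}
\cA_T(v)=-\int v'dk_T,\qquad \int e^{-\lambda s}k_T(ds)=\frac{F_T}T\,\frac{b(T/\lambda)}\lambda.
\end{equation}

\begin{lem}\label{lem:E}
a) $\cE_T$ is convex, $\cE_T(0)=0$ and $\cA_T\le\cE_T$. If $w\le v$ and $w(0)=v(0)$, then $\cE_T(w)\ge\cE_T(v)$. If $v$ is nonincreasing, then
\begin{equation}\label{e:sandwich}
0\le\Psi_T(v(0))\le\cE_T(v)\le\Psi_T(v(0))+e^{v(0)/T}\cA_T(v).
\end{equation}

b) Let the norming be standard and $B>0$. For large $T$ and all nonnegative $C^1$ functions with $\norm v_*,\norm w_*\le B$,
\begin{gather}
|\cE_T(v)-\cE_T(w)|\le C_B\norm{v-w}_*,\label{e:Lip}\\
\cE_T(v)=\cA_T(v)+F_TEh(X_T(v))+o(1).\label{e:expansion}
\end{gather}

c) Let the norming be standard. For $x>0$,
\begin{equation}\label{e:Psi}
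\Psi_T(x)=F_TH(x/T)+o(1)\ge\omega(x)\frac{F_T}Ta(T)+o(1).
\end{equation}
If $v\in\cV$ and $v'(0)<0$, then $\cA_T(v)\ge c\frac{F_T}Tb(T)$ and $\liminf_T\cE_T(v)>0$.
\end{lem}

\begin{proof}
a) Convexity follows from H\"older's inequality, since $X_T$ is linear. The bounds $\cA_T\le\cE_T$ and $\Psi_T\ge0$ are Jensen's inequality, and the comparison is clear. For nonincreasing $v$ put $X=X_T(v)$ and $X^0=v(0)(\rho-1)/T$. Then $-v(0)/T\le X\le X^0$, so
\[
0\le Ee^{-X}-Ee^{-X^0}\le e^{v(0)/T}E(X^0-X)=e^{v(0)/T}\cA_T(v)/F_T .
\]
Since $Ee^{-X^0}\ge1$, this gives \eqref{e:sandwich}.

b) We have $F_T(Ee^{-X_T(v)}-1)=\cA_T(v)+F_TEh(X_T(v))$. The first term is linear in $v$, and $|\cA_T(v)|\le C\norm v_*F_Tb(T)/T\le C\norm v_*$. For the second term let $Z=(\rho+1)/T$. Then $|X_T(v)|\le\norm v_\infty Z$ and $X_T(v)\ge-B$. Also $|h'(x)|\le C_B\min(1,|x|)$ for $x\ge-B$. Hence
\[
|h(X_T(v))-h(X_T(w))|\le C_B\,\omega(Z)\norm{v-w}_\infty,
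\]
and $F_TE\omega(Z)\le C$ by \eqref{e:omega}. As $F_T\to\infty$, both claims follow on taking logarithms.

c) We have $Ee^{-x(\rho-1)/T}=1+e^{x/T}H(1-e^{-x/T})$. The monotonicity of $H(u)/u$ and $H(u)/u^2$ gives $H(1-e^{-x/T})\sim H(x/T)$ and $\omega(x)\le H(x/T)/H(1/T)\le\max(x,x^2)$. This proves \eqref{e:Psi}. If $v'(0)<0$, then $v(0)-v(s)\ge c\min(1,s)$, which gives the bound on $\cA_T(v)$. Finally, $\cE_T(v)\ge\max(\cA_T(v),\Psi_T(v(0)))\ge cF_T\kappa(T)/T+o(1)$.
\end{proof}

The set $\cV$ is separable for $\norm\cdot_*$. So for a standard norming, \eqref{e:Lip} shows that every sequence $T_n\to\infty$ has a subsequence along which $\cE_T$ converges on $\cV$ to some $\cE$. Such convergence is uniform on compact subsets of $\cV$. It extends to the closure of $\cV$, which contains the functions $s\mapsto xe^{-\lambda s}$. For $v\in\cV$ we write
\begin{equation*}
f_v(t)=\cE(v^t),\qquad t\ge0.
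\end{equation*}
This function is continuous and nonnegative, and it vanishes outside the support of $v$. It is the uniform limit of $t\mapsto\cE_T(v^t)$.

\subsection{Laplace transform of finite dimensional distributions}

Let $N^t$ be the empirical measure of the family of a particle placed at $t\in\R$, including that particle. For a bounded Borel $f\ge0$ put
\begin{equation*}
u_T(t)=u_{T,f}(t)=-T\log E\exp\big\{-F_T^{-1}\la N^{Tt},f(\cdot/T)\ra\big\}.
\end{equation*}
For each $T$ this function is bounded, because $P(\rho=0)>0$. It increases with $f$, and $u_{T,f^t}=u_{T,f}^t$. If $f$ is nonincreasing, or vanishes on $(A,\infty)$, then $u_T$ has the same property. The first part of the next lemma is a form of \cite[Proposition 3.2]{T2}.

\begin{lem}\label{lem:Laplace}
For all $t$ we have $\cE_T(u_T^t)=f(t)$, and
\begin{equation}\label{e:Laplace}
Ee^{-\la Y_T,f\ra}=\exp\Big\{-\mu\int_0^\infty T\big(1-e^{-u_T(t)/T}\big)dt\Big\}.
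\end{equation}
Conversely, if $v\ge0$ is bounded and $\cE_T(v^t)=f(t)$ for $t\ge0$, then $v=u_{T,f}$ on $\Rp$.
\end{lem}

\begin{proof}
The equation $\cE_T(v^t)=f(t)$ can be written as
\[
e^{-v(t)/T}=e^{-f(t)/F_T}E\exp\Big\{-\frac1T\int v(t+x/T)\,\Xi(dx)\Big\}.
\]
The function $u_T$ satisfies it by the branching property. Formula \eqref{e:Laplace} is the Laplace functional of a Poisson cluster process. For the converse, iterate the equation $n$ times. This shows that $e^{-v(t)/T}$ is the expectation of a product over the family of a particle at $Tt$. A particle at $x$ contributes $e^{-f(x/T)/F_T}$ if it belongs to one of the first $n$ generations, and $e^{-v(x/T)/T}$ if it belongs to the next one. The family is finite, so bounded convergence as $n\to\infty$ gives $v=u_T$.
\end{proof}

\begin{lem}\label{lem:bound}
Let the norming be standard and $0\le f\le\theta\ind_{(-\infty,A]}$, where $A\ge0$. There is $C$, not depending on $f,\theta,A$, such that for every $x\in(0,1]$
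\begin{equation*}
\limsup_{T\to\infty}\,\sup_{t\ge0}u_T(t)\le\max\big(x,\,C\theta e^A/x\big).
\end{equation*}
Consequently $Y_T(A)$ is tight as $T\to\infty$.
\end{lem}

\begin{proof}
We may take $f=\theta\ind_{(-\infty,A]}$, so that $u_T$ is nonincreasing. By Lemmas \ref{lem:E} and \ref{lem:Laplace}, $\cA_T(u_T^t)\le f(t)$ for all $t\in\R$. Multiplying by $e^t$ and integrating over $\R$ gives
\[
\frac{F_T}Tb(T)\,u_T(0)\le\frac{F_T}Tb(T)\int_\R e^tu_T(t)dt\le\theta e^A .
\]
If $u_T(0)\ge x$, then convexity and \eqref{e:sandwich} give $u_T(0)\Psi_T(x)/x\le\Psi_T(u_T(0))\le\theta$. Adding the two bounds and using \eqref{e:Psi}, we get $cx\,u_T(0)\le2\theta e^A$ for large $T$. This proves the estimate. Take $x=\sqrt\theta$ in it and use \eqref{e:Laplace}. Then $\liminf_TEe^{-\theta Y_T(A)}\to1$ as $\theta\to0$, which is tightness.
\end{proof}

We will smooth $u_T$ as follows. Let $\chi$ be a smooth probability density supported in $(0,\varepsilon)$, and put $\bar v(t)=\int v(t+s)\chi(s)ds$. By the integral form of H\"older's inequality,
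\begin{equation}\label{e:smooth}
\cE_T(\bar u_T^{\,t})\le\int\cE_T(u_T^{t+s})\chi(s)ds=\bar f(t).
\end{equation}
Suppose that the norming is standard and $f$ vanishes on $(A,\infty)$. Then, by Lemma \ref{lem:bound}, for large $T$ the functions $\bar u_T$ on $\Rp$ are bounded in $C^2$ and supported in $[0,A]$. Hence they are relatively compact for $\norm\cdot_*$.

\begin{prop}\label{prop:limit}
Let the norming be standard, and suppose that $\cE_T\to\cE$ on $\cV$ along some sequence. Along this sequence $Y_T$ converges, in the sense of finite dimensional distributions and in $M_1$, to a strictly increasing process $Y$. Its law is given by $Ee^{-\la Y,f\ra}=e^{-\mu J(f)}$, with $f$ and $J$ as in \eqref{e:J}. Moreover,
\begin{equation}\label{e:duality}
Ee^{-\la Y,f_v^t\ra}=\exp\Big\{-\mu\int_t^\infty v(s)ds\Big\},\qquad v\in\cV,\ t\ge0.
\end{equation}
\end{prop}

\begin{proof}
All limits are taken along the given sequence. Let $v\in\cV$. Apply Lemma \ref{lem:Laplace} to the nonnegative function $t\mapsto\cE_T(v^t)$. This function converges uniformly to $f_v$, and $Y_T(A)$ is tight for every $A$. Therefore
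\begin{equation}\label{e:pre}
Ee^{-\la Y_T,f_v\ra}\to\exp\Big\{-\mu\int_0^\infty v(s)ds\Big\}.
\end{equation}
Now let $f$ be a step function as in \eqref{e:J}. Using \eqref{e:pre} for all $v$ with $f_v\le f$, we get $\limsup Ee^{-\la Y_T,f\ra}\le e^{-\mu J(f)}$.

For the opposite bound, note that $\bar u_T\in\cV$ and $\bar f\le f$, because $f$ is nonincreasing. By \eqref{e:smooth} and \eqref{e:Lip}, every limit point $v$ of $\bar u_T$ belongs to $\cV$ and satisfies $f_v\le f$. Since $\int_0^\infty u_T\le\int_0^\infty\bar u_T+\varepsilon u_T(0)$, we obtain $\limsup\int_0^\infty u_T\le J(f)+C\varepsilon$. Let $\varepsilon\to0$ and use \eqref{e:Laplace}. This proves $Ee^{-\la Y_T,f\ra}\to e^{-\mu J(f)}$. Together with tightness, it gives convergence of finite dimensional distributions to those of a process $Y$ with nonnegative increments and $Y(0)=0$.

Since $u_{T,f^\delta}=u_{T,f}^\delta$, Lemma \ref{lem:bound} and \eqref{e:Laplace} give $E(e^{-Y(t)}-e^{-Y(t+\delta)})\le C\delta$, locally uniformly in $t$. So $Y$ is stochastically continuous and has a c\`adl\`ag nondecreasing version. For nondecreasing processes, convergence of finite dimensional distributions to such a limit implies convergence in $M_1$ (\cite[Theorems 11.6.6 and 12.12.3]{Whitt}, see also \cite[Section 3.4]{T2}). In particular $\la Y_T,f\ra$ converges in law to $\la Y,f\ra$ for every continuous $f$ with compact support. Now \eqref{e:duality} is \eqref{e:pre} applied to $v^t$.

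If $v\in\cV$ is supported in $[0,\delta]$, then \eqref{e:duality} gives $P(Y(\delta)=0)\le e^{-\mu\int v}$. As $\int v$ can be arbitrarily large, $Y(\delta)>0$ a.s. Counting only the families of immigrants that arrive after a given time, we see that $Y(t+\delta)-Y(t)$ stochastically dominates $Y(\delta)$. So $Y$ is strictly increasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Part a) follows from Proposition \ref{prop:limit} and the remarks after Lemma \ref{lem:E}.

\medskip
\noindent\textbf{Sufficiency in b).} Let $\gamma_T=F_T\kappa(T)/T$. Then $\cE_T=\gamma_T\cE_T^*$ and $Y_T=Y_T^*/\gamma_T$, where the star refers to the norming $T/\kappa(T)$. Fix $v_0\in\cV$ with $v_0'(0)<0$. By Lemma \ref{lem:E}, $\cE_T^*(v)$ is bounded for each $v\in\cV$, and $\liminf\cE_T^*(v_0)>0$. So if $\cE_T$ has a finite nonzero limit, the norming is standard. Proposition \ref{prop:limit} then gives the convergence of $Y_T$ and formula \eqref{e:J}.

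\medskip
\noindent\textbf{Necessity in b).} Suppose that $Y_T$ converges to a nontrivial $Y$. By a), $\gamma_T$ cannot tend to $0$ or $\infty$ along any sequence, so the norming is standard. Let $\cE$ and $\tilde\cE$ be the limits of $\cE_T$ along two sequences. They are nonzero by Lemma \ref{lem:E} c), and it remains to show that they are equal.

Fix $v\in\cV$ and let $f(t)=\tilde\cE(v^t)$. By \eqref{e:duality} for the second sequence, $Ee^{-\la Y,f^t\ra}=e^{-\mu\int_t^\infty v}$ for all $t\ge0$. Now consider $u_T=u_{T,f}$ along the first sequence. These functions are uniformly bounded and have a common compact support in $\Rp$. So \eqref{e:Laplace}, applied to $f^t$, gives $\int_t^\infty u_T\to\int_t^\infty v$ for all $t\ge0$. Therefore $\bar u_T\to\bar v$ pointwise, and by compactness also in $\norm\cdot_*$. From \eqref{e:Lip} and \eqref{e:smooth},
\[
\cE(\bar v)=\lim\cE_T(\bar u_T)\le\bar f(0).
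\]
Letting $\varepsilon\to0$ we get $\cE(v)\le f(0)=\tilde\cE(v)$. By symmetry $\cE=\tilde\cE$.

The only property of $\tilde\cE$ used here is \eqref{e:duality}. So the same argument applies to two different systems with the same $\mu$ and the same limit, and shows that the law of $Y$ determines $\cE$.

\medskip
\noindent\textbf{Part c).} Since $X_T(\lambda v(\lambda\cdot))=X_{T/\lambda}(v)$, we have
\[
\cE_T\big(\lambda v(\lambda\cdot)\big)=\frac{F_T}{F_{T/\lambda}}\,\cE_{T/\lambda}(v).
\]
Taking $v=v_0$ shows that $F_T/F_{T/\lambda}$ has a limit in $(0,\infty)$ for every $\lambda>0$. Also $F_T\sim\cE(v_0)/\log Ee^{-X_T(v_0)}$, which is continuous in $T$. By \cite[Theorem 1.4.1]{BGT}, $F_T$ is regularly varying, with index $1+\beta$ say. The norming is standard, $\kappa(T)$ is nonincreasing and $T\kappa(T)$ is nondecreasing, so $0\le\beta\le1$. Self-similarity and \eqref{e:homog} follow. \qed

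\subsection{Proof of Theorem \ref{thm:subordinator}}\label{sec:sub}

Assume (ii) and let $F_T=1/H(1/T)=T/a(T)$. This norming is standard, and $\cA_T(v)\le Cb(T)/a(T)\to0$ for $v\in\cV$. By \eqref{e:sandwich} and \eqref{e:Psi}, $\cE_T(v)\to v(0)^{1+\beta}$. So the constraint in \eqref{e:J} is $v^{1+\beta}\le f$, and $J(f)=\int_0^\infty f^{1/(1+\beta)}$. This is the Laplace functional of the subordinator \eqref{e:stable}. Theorem \ref{thm:criterion} gives (i) and the last assertion.

Assume (i). By Theorem \ref{thm:criterion} the limit is a subordinator that is self-similar with index $1+\beta$. Its Laplace exponent is therefore $\mu(\theta/p)^{1/(1+\beta)}$ for some $p>0$, and $\beta>0$ since it is not deterministic. Now \eqref{e:duality} reads
\[
\int_t^\infty(f_v(s)/p)^{1/(1+\beta)}ds=\int_t^\infty v(s)ds,\qquad t\ge0.
\]
Hence $\cE(v)=pv(0)^{1+\beta}$. For every $\varepsilon>0$,
\[
0\le\cA_T(v)\le\varepsilon^{-1}\cE_T(\varepsilon v)\to p\,\varepsilon^\beta v(0)^{1+\beta},
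\]
so $\cA_T(v)\to0$. By Lemma \ref{lem:E} c), $F_Tb(T)/T\to0$. The norming is standard, so $b(T)/a(T)\to0$. Finally, \eqref{e:sandwich} and \eqref{e:Psi} give $F_TH(x/T)\to px^{1+\beta}$ for all $x>0$. Thus $H$ is regularly varying with index $1+\beta$. \qed

\subsection{Proof of Theorem \ref{thm:independent}}\label{sec:iid}

\noindent\textbf{Step 1. The convergence criterion.} Let the norming be standard, and let $v\ge0$ be nonincreasing with $\norm v_*<\infty$. Put $z_0=e^{-v(0)/T}$ and $z=Ee^{-v(\xi/T)/T}$. Under Assumption \ref{ass:iid},
\[
\cE_T(v)-\Psi_T(v(0))=F_T\big(\log G(z)-\log G(z_0)\big).
\]
Here $z_0\le z\le1$, $F_T(z-z_0)=(1+O(1/T))\cA_T(v)$, and $(\log G)'(s)\to1$ as $s\to1$. Hence
\begin{equation}\label{e:split}
\cE_T(v)=F_TH(v(0)/T)+\cA_T(v)+o(1).
\end{equation}

Suppose that $Y_T$ has a nontrivial limit. Apply Theorem \ref{thm:criterion} and \eqref{e:split} to $v(s)=e^{-\lambda s}$. We find that $\frac{F_T}T(a(T)+b(T/\lambda))$ converges for each $\lambda>0$. For $\lambda=1$ this says that $F_T\sim cT/\kappa(T)$, so $\kappa$ is regularly varying with index $-\beta$. Moreover $0\le b(T/\lambda)/\kappa(T)\le\kappa(T/\lambda)/\kappa(T)\to\lambda^\beta$. So the upper and lower limits of $a/\kappa$ differ by at most $\lambda^\beta$. If $\beta>0$, let $\lambda\to0$ to see that $a/\kappa$ converges.

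Conversely, assume the two conditions and take $F_T=T/\kappa(T)$. If $\beta>0$, then
\begin{equation}\label{e:pq}
a(T/x)/\kappa(T)\to px^\beta,\qquad b(T/x)/\kappa(T)\to qx^\beta,\qquad x>0,
\end{equation}
where $q=1-p$. If $\beta=0$, the differences $a(T/x)-a(T)$ and $b(T/x)-b(T)$ have the same sign and their sum is $o(\kappa(T))$. So \eqref{e:pq} then holds along any sequence on which $a/\kappa$ has a limit $p$. By \eqref{e:kT} and the continuity theorem for Laplace transforms, \eqref{e:pq} implies that $k_T\to qk^{(\beta)}$ vaguely on $\Rp$. Thus
\begin{equation}\label{e:Eiid}
\cE_T(v)\to pv(0)^{1+\beta}+q\cD_\beta(v),\qquad v\in\cV.
\end{equation}
For $\beta=0$ the right side equals $v(0)$ whatever $p$ is, and then $J(f)=\int f$. Theorem \ref{thm:criterion} now gives convergence in all cases, and part a). Part b) follows from Theorem \ref{thm:subordinator}. From now on $\beta>0$ and $q>0$.

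\medskip
\noindent\textbf{Step 2. Exploration from left to right.} This step does not use Assumption \ref{ass:iid}. Let $\cF_0$ be generated by the immigrants. At step $i$, consider the immigrants and the children of the particles already explored. Pick the leftmost one that is unexplored, breaking ties by a fixed rule. Call its position $\tau_i$, reveal its reproduction process $\Xi_i$, and add $\Xi_i$ to $\cF_{i-1}$ to form $\cF_i$.

Then $\tau_i$ is $\cF_{i-1}$-measurable, and $\Xi_i$ is a copy of $\Xi$ independent of $\cF_{i-1}$. The $\tau_i$ are nondecreasing and $N(t)=\#\{i:\tau_i\le t\}$. Let $\rho_i$ be the mass of $\Xi_i$ and $W_n=\sum_{i\le n}(\rho_i-1)$. Since $EW_n=0$,
\begin{equation}\label{e:W}
E|W_n|/T=2E(W_n/T)_-\le2Ee^{-W_n/T}=2\exp\{n\Psi_T(1)/F_T\}.
\end{equation}

Let $N_0(t)$ be the number of immigrants in $[0,t]$, and put $Z_i=\ind_{\{\tau_i\le t\}}\Xi_i((t-\tau_i,\infty))$. The particles in $[0,t]$ are the immigrants there and those children of the first $N(t)$ particles that fall in $[0,t]$. Hence
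\begin{equation}\label{e:balance}
N_0(t)+W_{N(t)}=\sum_iZ_i .
\end{equation}
With $\Phi(s)=P(\xi>s)$, we have $\zeta_i:=E(Z_i|\cF_{i-1})=\ind_{\{\tau_i\le t\}}\Phi(t-\tau_i)$. Let $\Sigma_n$ be a sum of $n$ independent copies of $\xi$. The $n$-th generation of a family rooted at $s$ has as its mean measure the law of $s+\Sigma_n$. Therefore
\begin{equation}\label{e:meanzeta}
E\sum_i\zeta_i=\mu\int_0^t\sum_{n\ge0}P(\Sigma_n\le t-s<\Sigma_{n+1})ds=\mu t.
\end{equation}

\noindent\textbf{Step 3. The limit solves \eqref{e:timechange}.} Let $\Delta(t)=\sum_i(Z_i-\zeta_i)$, and split $Z_i$ according to whether $\rho_i\le n$. We have $E(Z_i^2\ind_{\{\rho_i\le n\}}|\cF_{i-1})\le n\zeta_i$. By Assumption \ref{ass:iid}, $E(Z_i\ind_{\{\rho_i>n\}}|\cF_{i-1})=\zeta_iE(\rho;\rho>n)$. Orthogonality of martingale differences and \eqref{e:meanzeta} give
\[
E|\Delta(t)|\le(n\mu t)^{1/2}+2\mu t\,E(\rho;\rho>n).
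\]
So $E|\Delta(t)|=o(t)$ as $t\to\infty$. Also $E|\Delta(t)|\le2\mu t$ for all $t$.

Put $L_T(y)=W_{\lfloor F_Ty\rfloor}/T$. Integrate \eqref{e:balance} over $[0,Tt]$ and divide by $T^2$. This yields
\begin{equation}\label{e:discrete}
\int_{[0,t]}Y_T(t-s)k_T(ds)=\int_0^t\big(\mu s+L_T(Y_T(s))\big)ds+R_T(t),
\end{equation}
where $E\sup_{t\le A}|R_T(t)|\to0$ for every $A$.

By \eqref{e:Psi} and \eqref{e:pq}, $Ee^{-xL_T(1)}\to e^{px^{1+\beta}}$ for all $x\ge0$, and $L_T(1)$ is tight by \eqref{e:W}. Hence $L_T(1)$ converges in law to $L(1)$. By Skorokhod's theorem on random walks \cite[Theorem 16.14]{Kallenberg}, $L_T$ converges in law to $L$ in the $J_1$ topology. Passing to a subsequence and using the Skorokhod representation, we may assume that a.s.\ $L_T\to L$ in $J_1$, $Y_T\to Y$ in $M_1$, and $R_T\to0$ locally uniformly.

The process $Y$ is strictly increasing. So for all but countably many $s$, it is continuous at $s$ and $L$ is continuous at $Y(s)$. For such $s$ we have $L_T(Y_T(s))\to L(Y(s))$, and the convergence is locally bounded. The left side of \eqref{e:discrete} is the distribution function of the measure $k_T*dY_T$, and these measures converge vaguely to $qk^{(\beta)}*dY$. Thus, with $g(s)=\mu s+L(Y(s))$,
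\[
q\,(k^{(\beta)}*Y)(t)=\int_0^tg(s)ds\qquad\text{for a.e. }t.
\]
Apply $I^\beta$ and use $I^\beta(k^{(\beta)}*Y)(t)=\int_0^tY$. We get $qY=I^\beta g$ almost everywhere. The right side is continuous since $g$ is locally bounded, and $Y$ is right continuous. So $Y$ is continuous and solves \eqref{e:timechange}. Convergence in $M_1$ to a continuous limit is locally uniform. The next lemma completes the proof.

\medskip
\noindent\textbf{Step 4. Uniqueness.}

\begin{lem}\label{lem:unique}
Let $\beta\in(0,1]$ and $q,\mu>0$. Let $\ell$ be a c\`adl\`ag function on $\Rp$ with $\ell(0)=0$ and no negative jumps. Then \eqref{e:timechange}, with $\ell$ in place of $L$, has at most one continuous nondecreasing solution.
\end{lem}

\begin{proof}
Let $y$ and $\tilde y$ be solutions. They vanish at $0$. They are positive on $(0,\infty)$, since the zero function does not solve the equation on any interval $[0,t]$. Fix $\delta>0$ and put $y_\delta(t)=\tilde y((t-\delta)_+)$ and $z=y-y_\delta$. Then
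\[
qz=I^\beta g,\qquad g(s)=\mu\min(s,\delta)+\ell(y(s))-\ell(y_\delta(s)).
\]
We have $z>0$ on $(0,\delta]$. Suppose that $z$ has a first positive zero $t_0$, and let $y^*=y(t_0)$. For $0<s<t_0$ we have $y_\delta(s)<y(s)\le y^*$, and both functions tend to $y^*$ as $s\uparrow t_0$. Hence $\ell(y_\delta(s))\to\ell(y^*-)$. Since $\ell$ has no negative jumps, $\liminf\ell(y(s))\ge\ell(y^*-)$. So $g\ge\mu\delta/2$ on some interval $(t_1,t_0)$ with $t_1>0$.

If $\beta=1$, this contradicts $z(t_0)=0$ at once. If $\beta<1$, write $k=k^{(\beta)}$, $z_1=z\ind_{[0,t_1]}$ and $z_2=z-z_1$. From $q(k*z)(t)=\int_0^tg$ we get, for $t\ge t_1$,
\[
q(k*z_2)(t)=\int_{t_1}^tg(s)ds+q\big[(k*z_1)(t_1)-(k*z_1)(t)\big].
\]
Because $z_1\ge0$, the function $k*z_1$ is continuous on $[t_1,\infty)$, and smooth and nonincreasing on $(t_1,\infty)$. So the last term equals $\int_{t_1}^tg_1$ for some $g_1\ge0$. Applying $I^\beta$ and differentiating, we obtain $qz_2=I^\beta[(g+g_1)\ind_{(t_1,\infty)}]$ a.e. Thus
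\[
qz(t)\ge\frac{\mu\delta}{2\Gamma(1+\beta)}(t-t_1)^\beta\qquad\text{for a.e. }t\in(t_1,t_0).
\]
By continuity this again contradicts $z(t_0)=0$.

Therefore $y\ge y_\delta$ for all $\delta>0$, and so $y\ge\tilde y$. By symmetry $y=\tilde y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:paths}}

Let $g(s)=\mu s+L(Y(s))$ for $s\ge0$ and $g(s)=0$ for $s<0$, so that $qY=I^\beta g$. For $\delta>0$,
\[
\int_0^{t+\delta}\big|(t+\delta-s)^{\beta-1}-(t-s)^{\beta-1}\ind_{\{s<t\}}\big|ds\le2\delta^\beta/\beta .
\]
For fixed $\varepsilon>0$, the part of this integral over $s<t-\varepsilon$ is $O(\delta)$. Since $g$ is locally bounded, $Y$ is locally $\beta$-H\"older.

Suppose that $g$ has a jump of size $j>0$ at $t>0$. On $\Rp$ write $g=g(t-)+j\ind_{[t,\infty)}+\tilde g$, where $\tilde g(s)\to0$ as $s\to t$. The three terms contribute $O(\delta)$, $j\delta^\beta/\Gamma(1+\beta)$ and $o(\delta^\beta)$ to $I^\beta g(t+\delta)-I^\beta g(t)$. Hence
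\begin{equation}\label{e:cusp}
Y(t+\delta)-Y(t)\sim\frac{j\,\delta^\beta}{q\,\Gamma(1+\beta)},\qquad\delta\downarrow0.
\end{equation}
Such times $t$ are dense, because $Y$ is continuous and strictly increasing and the jumps of $L$ are dense. This proves a).

Fix $A>0$ and $r$ with $1+\beta<r<1/(1-\beta)$, which is possible since $1-\beta^2<1$. A stable process of index $1+\beta$ has finite $r$-variation on compact intervals \cite{Bretagnolle}. As $Y$ is monotone, $g$ has finite $r$-variation on $(-\infty,A]$. Splitting $[0,A]$ into arithmetic progressions with step $\delta$, we get $\int_0^A|g(t)-g(t-\delta)|^rdt\le C\min(\delta,1)$, with a random $C$. Since $1/r+\beta-2>-1$, the Marchaud integral
\[
g^*(t)=\frac{1-\beta}{\Gamma(\beta)}\int_0^\infty\big(g(t)-g(t-\delta)\big)\delta^{\beta-2}d\delta
\]
converges absolutely in $L^r(0,A)$. By Fubini's theorem,
\[
\int_0^tg^*(s)ds=\frac{1-\beta}{\Gamma(\beta)}\int_0^\infty\delta^{\beta-2}\int_{t-\delta}^tg(s)ds\,d\delta=I^\beta g(t)=qY(t).
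\]
So $Y$ is absolutely continuous and $Y'\in L^r_{\rm loc}$. If $Y'$ were in $L^{1/(1-\beta)}$ on an interval, H\"older's inequality would give $Y(t+\delta)-Y(t)=o(\delta^\beta)$ at its interior points. This contradicts \eqref{e:cusp}. \qed

\subsection{Proof of Theorem \ref{thm:list}}

\noindent\textbf{Step 1. The case $\beta=0$.} For $\lambda\ge1$, \eqref{e:homog} and Lemma \ref{lem:E} a) give
\[
\lambda\cE(v)=\cE(\lambda v(\lambda\cdot))\ge\lambda\cE(v(\lambda\cdot))\ge\lambda\cE(v).
\]
Hence $\cE(v(\lambda\cdot))=\cE(v)$ and $\cE(\lambda v)=\lambda\cE(v)$, first for $\lambda\ge1$ and then for all $\lambda>0$. Let $v,w\in\cV$ with $v(0)=w(0)=1$. Then $\cE(w\,v(\cdot/\lambda))\ge\cE(v(\cdot/\lambda))=\cE(v)$, and $w\,v(\cdot/\lambda)\to w$ in $\norm\cdot_*$ as $\lambda\to\infty$. So $\cE(w)\ge\cE(v)$, and by symmetry $\cE(w)=\cE(v)$. Thus $\cE(v)=qv(0)$ with $q>0$, and $Y(t)=\mu t/q$.

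\medskip
\noindent\textbf{Step 2. A L\'evy--Khintchine formula for $\beta>0$.} Let $\cM$ be the space of finite measures on $[0,\infty]$ with the weak topology, and let $|M|$ denote total mass. The sets $\{|M|\le R\}$ are compact. Functions in $\cV$ are extended by $v(\infty)=0$. Let $M_T$ be the random measure with mass $1/T$ at $x/T$ for each atom $x$ of $\Xi$, and put $\Lambda_T=F_TP(M_T\in\cdot)$. Then $X_T(v)=\la M_T,v\ra-v(0)/T$.

By \eqref{e:omega}, $\int\omega(|M|)d\Lambda_T\le C$. By \eqref{e:omega} at scale $RT$ and the definition of $b$, for $R\ge1$,
\begin{equation}\label{e:UI}
\limsup_{T\to\infty}\int\Big(|M|\ind_{\{|M|>R\}}+M((R,\infty])\Big)d\Lambda_T\le C\limsup_{T\to\infty}\frac{F_T}T\kappa(RT)\le CR^{-\beta}.
\end{equation}
Using also \eqref{e:kT}, choose a sequence along which $k_T\to k$ vaguely on $\Rp$ and $\Lambda_T\to\Lambda$ vaguely on $\cM\setminus\{0\}$. Then $\int\omega(|M|)d\Lambda<\infty$, and by \eqref{e:UI} $\Lambda$-almost every $M$ is carried by $\Rp$. Passing to a subsequence, we may assume that
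\[
\frac{F_T}{2T^2}E\big((\rho-1)^2;\rho\le\delta T\big)\to p(\delta)
\]
for all $\delta$ in a sequence decreasing to $0$ such that $\Lambda(|M|=\delta)=0$. Let $p=\lim_{\delta\to0}p(\delta)$.

We now evaluate the term $F_TEh(X)$ in \eqref{e:expansion}, where $X=X_T(v)$. Put $X^0=v(0)(\rho-1)/T$. On $\{\rho\le\delta T\}$,
\[
|h(X)-h(X^0)|\le C(\delta+1/T)(X^0-X),\qquad h(X^0)=\tfrac12(X^0)^2\big(1+O(\delta+1/T)\big).
\]
Also $F_TE(X^0-X)=\cA_T(v)\le C$. So the contribution of this event tends to $pv(0)^2$ as $T\to\infty$ and then $\delta\to0$. On $\{\rho>\delta T\}$ we may replace $X$ by $\la M_T,v\ra$, since $F_TP(\rho>\delta T)$ is bounded. By \eqref{e:UI} the contribution of this event tends to $\int_{|M|>\delta}h(\la M,v\ra)d\Lambda$. Therefore
\begin{equation}\label{e:LK}
\cE(v)=\cA(v)+pv(0)^2+\int h(\la M,v\ra)\Lambda(dM),\qquad\cA(v)=-\int v'dk.
\end{equation}

This representation is unique. Indeed, by dominated convergence, $\cA(v)=\lim_{x\to0}\cE(xv)/x$ and $pv(0)^2=\lim_{x\to\infty}\cE(xv)/x^2$. Second differences of the remaining term give
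\[
\int e^{-\la M,v\ra}\big(1-e^{-\la M,w\ra}\big)^2\Lambda(dM),\qquad v,w\in\cV.
\]
The functions $M\mapsto e^{-\la M,v\ra}$, $v\in\cV$, are closed under products and generate the Borel $\sigma$-field on the finite measures on $\Rp$. So these integrals determine the finite measures $(1-e^{-\la M,w\ra})^2\Lambda(dM)$, and hence $\Lambda$.

\medskip
\noindent\textbf{Step 3. Scaling.} Define $S_\lambda M$ by $\la S_\lambda M,v\ra=\la M,\lambda v(\lambda\cdot)\ra$. By uniqueness, \eqref{e:homog} holds for each of the three terms in \eqref{e:LK}. This gives $k=\tilde qk^{(\beta)}$ for some $\tilde q\ge0$, $p=0$ unless $\beta=1$, and $\Lambda\circ S_\lambda^{-1}=\lambda^{1+\beta}\Lambda$.

Every $M\ne0$ can be written uniquely as $S_rm$, with $r=|M|$ and $m$ a probability measure. In these coordinates $\Lambda$ equals $r^{-2-\beta}dr\,\sigma(dm)$ for a finite measure $\sigma$. If $\beta=1$, the condition $\int\omega(|M|)d\Lambda<\infty$ forces $\sigma=0$, and we obtain the stated formula.

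Let $\beta<1$. We have $\int\la M,v(0)-v\ra d\Lambda_T=\cA_T(v)$, and the integrand is continuous and nonnegative. Hence
\[
\tilde q\,\cD_\beta(v)\ge\int\la M,v(0)-v\ra\Lambda(dM)=q'\cD_\beta(v),\qquad q'=\frac{\Gamma(1-\beta)}\beta\int\sigma(dm)\int x^\beta m(dx).
\]
The equality follows from the substitution $r\mapsto r/x$ and an integration by parts. So $q'\le\tilde q<\infty$. Since $h(\la M,v\ra)+\la M,v(0)-v\ra=e^{-\la M,v\ra}-1+|M|v(0)$, formula \eqref{e:LK} becomes \eqref{e:list} with $q=\tilde q-q'$.

\medskip
\noindent\textbf{Step 4. Continuity.} Let $\beta>0$. We work along the sequence of Step 2. If $\tilde q=0$, then by \eqref{e:sandwich} $\cE(v)$ depends only on $v(0)$. By \eqref{e:homog} it is a multiple of $v(0)^{1+\beta}$, and $Y$ is a stable subordinator as in Section \ref{sec:sub}.

Let $\tilde q>0$. By \eqref{e:kT} and Fatou's lemma, $\liminf\frac{F_T}Tb(\delta T)\ge\tilde q\delta^{-\beta}$ for $\delta>0$. In the notation of Section \ref{sec:iid}, Step 2, the mean number of members of a family within distance $x$ of its root is
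\[
\sum_{n\ge0}P(\Sigma_n\le x)\le e\sum_{n\ge0}\big(Ee^{-\xi/x}\big)^n=e/b(x).
\]
Fix $A,y,\varepsilon>0$ and $\delta\in(0,1)$, and stop the exploration after $n=\lfloor yF_T\rfloor$ steps. All later particles belong to the families of the particles that are known but unexplored at that moment. These roots lie in $[\tau_n,\infty)$, and given $\cF_n$ their families evolve afresh. On $\{\tau_n\le AT\}$, at most $N_0((A+1)T)+|W_n|$ of the roots lie in $[0,(A+1)T]$. By \eqref{e:W} this bound has mean at most $CT$, where $C$ does not depend on $\delta$. So, by Markov's inequality,
\[
\limsup_TP\big(\tau_n\le AT,\ N(\tau_n+\delta T)-n\ge\varepsilon F_T\big)\le\limsup_T\frac{CT}{\varepsilon F_Tb(\delta T)}\le\frac{C\delta^\beta}{\varepsilon\tilde q}.
\]
Use the Skorokhod representation for $Y_T\to Y$, noting that $\tau_n/T$ is the first time at which $Y_T$ reaches $n/F_T$. If $Y(t-)<y$ and $Y(t)>y+2\varepsilon$ for some $t<A$, then the event above occurs for all large $T$. Letting $\delta\to0$, we see that such a jump has probability zero. Taking rational $A,y,\varepsilon$ shows that $Y$ is continuous. The convergence is then locally uniform.

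\medskip
\noindent\textbf{Step 5. Every functional occurs.} Multiplying the norming by a constant multiplies $\cE$ by the same constant. So for $\beta\in\{0,1\}$ it suffices to use \eqref{e:Eiid} with the following multiplicative kernels.
\begin{itemize}
\item For $\beta=0$, take no marks and $P(\xi>t)$ slowly varying.
\item For $\beta=1$ and $p,q>0$, take no marks and $\xi$ exponential with a suitable mean.
\item For $\beta=1$ and $p=0$, take no marks and $P(\xi>t)=1/(1+t)$.
\item For $\beta=1$ and $q=0$, take $\xi$ exponential and marks with $P(\eta>x)\sim cx^{-2}$.
\end{itemize}

Let $0<\beta<1$, and let $q$ and $\sigma$ be given. Choose $r_0\ge1$ so large that $\pi_0:=|\sigma|\int_{r_0}^\infty r^{-1-\beta}dr<1$. Choose $\varphi_0\ge0$ on $(0,\infty)$ with $\int\varphi_0=1-\pi_0$ and $t^\beta\int_t^\infty\varphi_0\to q/\Gamma(1-\beta)$. The mark $\eta$ is a finite measure on $\Rp$. It equals $S_rm$, where $(r,m)$ has the sub-probability law $\ind_{\{r>r_0\}}r^{-2-\beta}dr\,\sigma(dm)$, and it equals $0$ with the remaining probability. Then $E|\eta|=\pi_0$, so the kernel
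\[
\phi(t,\eta)=\varphi_0(t)+\eta((t-1,t])
\]
is critical. Take $F_T=T^{1+\beta}$ and $v\in\cV$. We have
\[
\int\big(1-e^{-v(t/T)/T}\big)\phi(t,\eta)dt=\frac1T\int v(t/T)\varphi_0(t)dt+\la S_{1/T}\eta,v\ra+O\Big(\frac{1+|\eta|}{T^2}\Big).
\]
Also $\log Ee^{-\la S_{1/T}\eta,v\ra}=E(e^{-\la S_{1/T}\eta,v\ra}-1)+O(T^{-2})$. Since $F_T/T^2\to0$, the Laplace functional of the Poisson process gives
\begin{align*}
\cE_T(v)={}&T^\beta\int\big(v(0)-v(t/T)\big)\varphi_0(t)dt\\
&+\int\sigma(dm)\int_{r_0/T}^\infty\big(e^{-\la S_rm,v\ra}-1+rv(0)\big)\frac{dr}{r^{2+\beta}}+o(1).
\end{align*}
The first term tends to $q\cD_\beta(v)$, by integration by parts and dominated convergence. The second increases to the integral in \eqref{e:list}, which is finite by the computation in Step 3. \qed

\end{document}
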